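# Multi-Leader Congestion Games with an Adversary: Tight Bounds for General Strategy Spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

We study congestion games in which an adversary observes the choices of $n$ leaders and then attacks the most heavily loaded of $m$ resources. A tight guarantee for approximate pure Nash equilibria is known for symmetric singleton games with linear costs. We determine the best possible guarantees for arbitrary strategy spaces. As our first main result, we show that the smallest factor for which approximate equilibria always exist is $\Theta(\sqrt[3]{\log m})$ for linear costs, $\Theta((\log m)^{d/(2d+1)})$ for polynomials of fixed degree $d$, and $\sqrt{\ln m}+O(1)$ for arbitrary nondecreasing costs. The lower bounds hold in acyclic networks, and no way of breaking the adversary's ties improves the general guarantee. Secondly, we show that a $4n^d$-approximate equilibrium can be computed in polynomial time, whereas computing an $n^{d-\varepsilon}$-approximate equilibrium is PLS-complete. For matroid games and single-commodity networks, we compute an $O(\sqrt{\log m})$-approximate equilibrium in polynomial time.

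## 1 Introduction

Leader-follower games are a standard model for systems that are subject to attacks or inspections. If several leaders anticipate the same follower, they play a game among themselves, and this game need not have a pure Nash equilibrium (PNE); see Kulkarni and Shanbhag (2015).

Harks et al. (2022) analyze this difficulty for congestion games. The leaders choose resources, and an adversary then spreads a fixed budget over the resources of maximum load. For the case that every leader picks one resource from a common set and costs are linear, they prove that an $\alpha$-approximate PNE always exists for $\alpha\approx1.1974$. This factor is tight and can be attained efficiently. They ask whether these results extend to more general strategy spaces, and how the social cost of approximate equilibria compares to the optimum.

The first question is essential for the motivating applications, since users of transport and communication networks choose paths. Without an adversary, every congestion game has a PNE (Rosenthal 1973), and constant-factor approximate equilibria can be computed efficiently for costs of fixed degree (Caragiannis et al. 2011). In this paper, we determine how much of each guarantee survives the presence of the adversary.

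### 1.1 Our Results and Proof Techniques

Our first main result (Theorem 10) gives the smallest factor for which existence is guaranteed in games with $m$ resources and arbitrary strategy spaces.

| Costs | Existence can fail at | Existence is guaranteed at |
|---|---|---|
| linear | $0.6\,(\ln m)^{1/3}$ | $(1+o(1))(\ln m)^{1/3}$ |
| fixed degree $d$ | $0.6\,(\ln m)^{d/(2d+1)}$ | $(1+o(1))(d\ln m)^{d/(2d+1)}$ |
| nondecreasing | $\sqrt{\ln m}-o(1)$ | $\sqrt{\ln m}+1+o(1)$ |

At the factors in the last column, every sequence of $\alpha$-improving moves is finite. The lower bounds hold in acyclic networks. A second family of instances gives the same lower bounds for *every* selection of optimal responses by the adversary. They are therefore inherent to the leader-follower game, and breaking ties uniformly is asymptotically the best possible rule.

For the upper bounds, we show that a cycle of improving moves must contain moves in which a player accepts almost the entire attack. These moves bound from above the total congestion cost incurred along the cycle. On the other hand, a player can repeat such a move only if others drive her cost up again. A charging argument quantifies what this costs the others, and comparing the two estimates yields the exponent $d/(2d+1)$.

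Our second main result concerns computation. For degree $d$, the factor $4n^d$ is achievable in polynomial time (Proposition 12), but the factor $n^{d-\varepsilon}$ is PLS-complete (Theorem 14). For linear costs, the adversary thus raises the efficiently achievable factor from a constant to almost $n$, unless all of PLS can be solved in polynomial time.

We also give an efficient algorithm with factor $\sqrt{\ln m}+O(1)$ for asymmetric matroid games and single-commodity networks (Theorem 11), a tight bound on the social cost of the best approximate equilibrium (Corollary 5), and a tight hardness result for approximating the best factor of a given instance (Theorem 15).

### 1.2 Related Work

The adversary was introduced for load balancing by Harks, Klimm, and Matuschke (2021), who name general multi-leader congestion games as an open direction. The closest work is that of Harks et al. (2022). Its journal version also shows that exact PNE exist for matroids with identical linear costs. We are not aware of a previous approximation guarantee for arbitrary strategy spaces.

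Our potential function combines that of Rosenthal (1973) with the harmonic potential of fair cost sharing (Anshelevich et al. 2008). Our lower bounds use the harmonic sequence of defections from the latter paper. Approximate potentials, and the resulting trade-offs between stability and social cost, were used for weighted games by Chen and Roughgarden (2009) and Caragiannis and Fanelli (2021). Christodoulou et al. (2023) turn non-existence examples for weighted games into NP-hardness results, as we do in Theorem 15.

Without an adversary, computing an exact PNE is PLS-complete, but reduces to a minimum-cost flow problem in single-commodity networks (Fabrikant, Papadimitriou, and Talwar 2004). Skopalik and Vöcking (2008) prove PLS-completeness for approximate PNE with steep cost functions. Scheder and Tantow (2025) give a short proof via lexicographic local search, which also covers polynomials of unbounded degree. We borrow their encoding of clauses by resources padded with dummy players, as well as Krentel's (1989) idea of feeding an improved solution into another copy of a circuit. Their cost functions are not available at fixed degree, so we need a different source problem and a different simulation.

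## 2 The Model

Let $N=[n]$ be a set of players (leaders) and $R$ a set of $m$ resources. Each player $i$ has a nonempty family $X_i$ of nonempty subsets of $R$ as her strategies. A player with only one strategy is a *dummy*. A profile $x$ induces loads $\ell_r(x)=|\{i: r\in x_i\}|$. We write $M(x)$ for the maximum load and $k(x)$ for the number of resources attaining it. The same notation applies to the profile $x_{-i}$ from which player $i$ is removed.

Each resource has a nonnegative, nondecreasing cost function $c_r$. A game has *degree* $d\geq1$ if all $c_r$ are polynomials of degree at most $d$ with nonnegative coefficients. After observing $x$, the adversary solves

$$\max \sum_{r\in R}\ell_r(x)\kappa_r\quad\text{s.t.}\quad \sum_{r\in R}\kappa_r\le B,\quad \kappa\ge0 .$$

By scaling, we assume $B=1$. The optimal solutions are then the probability distributions on the resources of maximum load. A *tie-breaking rule* selects one such solution $\kappa(x)$ for each profile. Unless stated otherwise, we use the uniform distribution, as do Harks et al. (2022). The cost of player $i$ is $\pi_i(x)=C_i(x)+g_i(x)$, where

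$$C_i(x)=\sum_{r\in x_i}c_r(\ell_r(x)),\qquad g_i(x)=\sum_{r\in x_i}\kappa_r(x)\in[0,1].$$

**Definition 1.** For $\alpha\ge1$, a move of player $i$ from $x_i$ to $y_i$ is *$\alpha$-improving* if $\pi_i(x)>\alpha\,\pi_i(y_i,x_{-i})$. A profile without $\alpha$-improving moves is an *$\alpha$-PNE*.

Let $\alpha_d(m)$ be the infimum of all $\alpha$ such that every game of degree $d$ with at most $m$ resources has an $\alpha$-PNE. Define $\alpha_\infty(m)$ in the same way for arbitrary nondecreasing costs. The following example shows that the factor $1.1974$ does not extend to general strategy spaces.

**Example 2.** There are two disjoint *sides*. Each has an *anchor* of cost $0$ used by two dummies, two *homes* of cost $0$ used by one dummy each, and two *shelters* with costs $\ell/5$ and $2\ell/15$. On each side, *resident* $i\in\{1,2\}$ chooses home $i$ or shelter $i$. A *traveler* chooses all resources of one side.

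The maximum load is always $3$. Consider an $\alpha$-PNE with $\alpha<5/4$. On the side without the traveler, both residents are at home, where they pay $0$. On the traveler's side, resident 2 would pay at least $1/3$ at home, so she uses her shelter at cost $4/15$. Resident 1 would then pay $1/2$ at home, so she uses her shelter at cost $2/5$. The traveler now pays $5/3$ and could pay $4/3$ on the other side. Hence there is no $\alpha$-PNE for $\alpha<5/4$.

## 3 Existence of Approximate PNE

In this section, we first prove an upper bound for arbitrary costs, then improve it for polynomial costs, and finally show that both bounds are tight. We write $H_k=\sum_{j=1}^k1/j$ and $(y)_+=\max\{y,0\}$.

### 3.1 An Approximate Potential Function

Rosenthal's potential $\Phi(x)=\sum_r\sum_{j=1}^{\ell_r(x)}c_r(j)$ satisfies $C_i(x)=\Phi(x)-\Phi(x_{-i})$. As a counterpart for the adversary, we define

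$$h(x)=(M(x)-1)H_m+H_{k(x)},\qquad \Delta_i(x)=h(x)-h(x_{-i}).$$

**Lemma 3.** *We have $g_i(x)\le\Delta_i(x)\le H_m$. If $g_i(x)<1$, then also $\Delta_i(x)\le g_i(x)/(1-g_i(x))$.*

*Proof.* Suppose that player $i$ uses $j$ of the $k=k(x)$ attacked resources, so that $g_i(x)=j/k$. If $j<k$, removing her leaves the maximum load unchanged. Thus $\Delta_i(x)=H_k-H_{k-j}$, which lies in $[j/k,\,j/(k-j)]$ and is at most $H_m$.

If $j=k$, removing her lowers the maximum load by one, and the new maximum is attained by $k'\ge k$ resources. Thus $\Delta_i(x)=H_m+H_k-H_{k'}\in[1,H_m]$. ∎

For a move from $x$ to $x'$, let $C,g,\Delta$ be the values of the moving player before the move, and $C',g',\Delta'$ those after it. Then

$$\Phi(x)-\Phi(x')=C-C',\qquad h(x)-h(x')=\Delta-\Delta', \tag{1}$$

and the move is $\alpha$-improving if and only if

$$C+g>\alpha(C'+g'). \tag{2}$$

We call an $\alpha$-improving move a *leap* if $g'>1-1/\alpha$. By (2) and Lemma 3,

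$$C>\alpha-2\ \text{ for every leap},\qquad \Delta'\le\alpha g'\ \text{ for every other $\alpha$-improving move}. \tag{3}$$

**Theorem 4.** *For $\alpha\ge1+\sqrt{H_m}$, every $\alpha$-improving move strictly decreases $\Psi=\Phi+h/\alpha$. In particular, every minimizer of $\Psi$ is an $\alpha$-PNE.*

*Proof.* By (1), (2) and $\Delta\ge g$,

$$\alpha\bigl(\Psi(x)-\Psi(x')\bigr)\ge\alpha C+g-\alpha C'-\Delta'>(\alpha-1)C+\alpha g'-\Delta'.$$

If the move is not a leap, the right-hand side is nonnegative by (3). For a leap, it is at least $(\alpha-1)(\alpha-2)+(\alpha-1)-H_m=(\alpha-1)^2-H_m\ge0$. ∎

The potential also bounds the social cost $\sum_i\pi_i(x)$. The proof of the following corollary is in Appendix A.

**Corollary 5.** *Let $1+\sqrt{H_m}\le\alpha\le H_m$. Every game of degree $d$ has an $\alpha$-PNE whose social cost is at most $1+(d+1)H_m/\alpha$ times the optimum. There are games with linear costs in which every $\alpha$-PNE costs $\Omega(H_m/\alpha)$ times the optimum.*

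### 3.2 Termination for Polynomial Costs

Consider a *cycle*, that is, a nonempty sequence of moves which returns to its initial profile. For a move $\tau$, let $\tau^+$ be the next move of the same player in cyclic order. Between these two moves, her congestion cost changes from $C'_\tau$ to $C_{\tau^+}$. The next lemma shows that large increases are expensive for the players who cause them.

**Lemma 6.** *Consider a cycle in a game of degree $d$, and let $E=\sum_\tau C'_\tau$. For every integer $K\ge1$,*

$$\sum_\tau\bigl(C_{\tau^+}-K^dC'_\tau\bigr)_+\le\frac dK\,E .$$

*Proof.* We split each move into two steps. The player first exits all resources of her old strategy and then enters all resources of her new one, including those she keeps. Then $E$ is the sum, over all entries, of the cost of the resource just after the entry.

Fix a resource with cost function $c$. A *stay* is the cyclic interval from an entry of a player to her next exit. Let $u$ be the load just after the entry and $v$ the load just before the exit. As $(\cdot)_+$ is subadditive, it suffices to show

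$$\sum_{\text{stays}}\bigl(c(v)-K^dc(u)\bigr)_+\le\frac dK\sum_{\text{stays}}c(u). \tag{4}$$

Since $c$ has nonnegative coefficients, $c(Ku)\le K^dc(u)$ and $c(t)-c(t-1)\le d\,c(t)/t$ for $t\geq1$. Hence a stay contributes to the left-hand side only if $v>Ku$, and it then contributes at most

$$c(v)-c(Ku)\le\sum_{t=Ku+1}^{v}\frac{d\,c(t)}{t}.$$

Loads change in unit steps. Thus, for each $t$ in this sum, some entry during the stay raises the load to $t$. We charge $d\,c(t)/t$ to one such entry.

Now consider an entry that raises the load to $t$. All stays charging it are in progress at that moment and have $u<t/K$. When the most recent of these stays began, all the others were already in progress. Their number is therefore at most the value $u$ of that stay, which is less than $t/K$. The entry is thus charged at most $(d/K)c(t)$, and (4) follows. ∎

**Theorem 7.** *Consider a game of degree $d$. Let $\alpha>4$ and $K=\lfloor(\alpha-\sqrt\alpha)^{1/d}\rfloor$. If*

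$$(\alpha-1)(\alpha-\sqrt\alpha-2)\,K\ge dH_m, \tag{5}$$

*then every sequence of $\alpha$-improving moves is finite. In particular, an $\alpha$-PNE exists.*

*Proof.* Otherwise, there is a cycle of $\alpha$-improving moves. Let $P$ be its number of leaps. By (1), we have $\sum_\tau C_\tau=\sum_\tau C'_\tau=E$ and $\sum_\tau g_\tau\le\sum_\tau\Delta_\tau=\sum_\tau\Delta'_\tau$. Summing (2) and using (3) and Lemma 3 gives

$$(\alpha-1)E<\sum_\tau(\Delta'_\tau-\alpha g'_\tau)\le PH_m. \tag{6}$$

Next, we bound $E$ from below. Let $\rho=K^d\le\alpha-\sqrt\alpha$ and $\varphi(y)=\max\{y,\sqrt\alpha\}$. We claim that $\varphi(C_\tau)-\varphi(\rho C'_\tau)$ is nonnegative for every move, and at least $\alpha-\sqrt\alpha-2$ for every leap.

*Case $\rho C'_\tau<\sqrt\alpha$:* Here $\varphi(\rho C'_\tau)=\sqrt\alpha$, and the claim follows from (3).

*Case $\rho C'_\tau\ge\sqrt\alpha$:* Here $C'_\tau\ge1/\sqrt\alpha$, so $(\alpha-\rho)C'_\tau\ge1\ge g_\tau$. Inequality (2) yields $C_\tau>\rho C'_\tau+\alpha g'_\tau$. This proves the claim, since $\alpha g'_\tau>\alpha-1$ for a leap.

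The map $\tau\mapsto\tau^+$ permutes the moves, and $\varphi(y)-\varphi(z)\le(y-z)_+$. The claim and Lemma 6 therefore give

$$P(\alpha-\sqrt\alpha-2)\le\sum_\tau\bigl(\varphi(C_{\tau^+})-\varphi(\rho C'_\tau)\bigr)\le\frac dK\,E .$$

Together with (5), this implies $PH_m\le(\alpha-1)E$, contradicting (6). ∎

**Remark 8.** Theorems 4 and 7 use the adversary only through Lemma 3 and $g_i\in[0,1]$. They also cover a quantal response adversary, with $\kappa_r=e^{\beta\ell_r}/W$, where $W=\sum_re^{\beta\ell_r}$ and $\beta>0$. Put $\eta=1-e^{-\beta}$ and $h=(\ln W)/\eta$. Then $\Delta_i=-\ln(1-\eta g_i)/\eta$ lies between $g_i$ and $g_i/(1-g_i)$, and is at most $\beta/\eta\le1+\beta$. Both theorems thus hold with $1+\beta$ in place of $H_m$.

### 3.3 Tightness

We now enlarge Example 2. For $\alpha\ge1$ and positive integers $d,K,S,q$, let

$$t=KS,\qquad b_s=\frac1{\alpha(q+sK+1)}\quad(s\in[S]),\qquad\Gamma=\sum_{s=1}^Sb_s .$$

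Each side will have $S$ shelters, where shelter $s$ has the cost function $b_s\,(\ell/(K+1))^d$.

**Lemma 9.** *Suppose that*

$$\Gamma>\alpha\Bigl(1+\frac1q+\frac{\Gamma}{(K+1)^d}\Bigr). \tag{7}$$

*Then the following games of degree $d$ with at most $12t+2q+2$ resources exist:*

*(a) a game that has no $\alpha$-PNE under any tie-breaking rule, and in which all players but one choose single resources;*

*(b) a game on a directed acyclic network that has no $\alpha$-PNE, and in which every player may choose any path from her source to her sink.*

*Proof.* We prove (a) here and (b) in Appendix A. Each of two disjoint sides consists of the $S$ shelters and $t+1$ homes. Each home has cost $0$ and is used by $K$ dummies of its own. Each side has $t+1$ residents, who may choose any single resource of that side. The traveler chooses all resources of one side.

In every profile, the traveler's side has a home with a resident or a shelter with more than $K$ residents. The maximum load is thus at least $K+2$, and a resource of load at most $K+1$ is never attacked.

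Suppose that $x$ is an $\alpha$-PNE under some rule. On the side without the traveler, each resident can choose a home that no other resident uses, where she pays $0$. Hence all these residents pay $0$ in $x$. It follows that the shelters on this side are empty and that no budget is spent on this side.

On the traveler's side, let $n_s$ be the number of residents in shelter $s$, and let $f=\sum_s(K-n_s)_+$. Assume that $f\ge1$. The number of residents at homes plus $\sum_s(n_s-K)_+$ equals $f+1$. Thus at most $f+1$ resources on this side have load at least $K+2$, and each of them is used by a resident. Consequently, some resident on such a resource pays at least $1/(f+1)$.

Let $s$ be the largest index with $n_s<K$, so that $f\le sK$. If this resident moves to shelter $s$, its load is at most $K+1$, and she pays at most $b_s<1/(\alpha(f+1))$. This move is $\alpha$-improving, a contradiction.

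Hence $f=0$, and the traveler pays at least $\Gamma$. On the other side, she would pay at most $1+\Gamma/(K+1)^d$. By (7), this move is $\alpha$-improving. ∎

We obtain our first main result.

**Theorem 10.** *For every fixed $d\ge1$ and all sufficiently large $m$,*

$$0.6\,(\ln m)^{\frac d{2d+1}}\le\alpha_d(m)\le(1+o(1))\,(d\ln m)^{\frac d{2d+1}},$$

$$\sqrt{\ln m}-o(1)\le\alpha_\infty(m)\le1+\sqrt{H_m}.$$

*Both lower bounds are witnessed by games of each of the two types in Lemma 9.*

*Proof.* The upper bounds follow from Theorems 4 and 7, as the left-hand side of (5) is $(1-o(1))\alpha^{2+1/d}$.

For the lower bounds, let $q=\lceil\ln m\rceil$, $K\le q$ and $S=\lfloor m/(13K)\rfloor$. Then $12t+2q+2\le m$ for large $m$. Comparing the sum $\Gamma$ with an integral gives

$$\alpha K\,\Gamma\ge\ln\frac{q+1+(S+1)K}{q+1+K}\ge\Lambda:=\ln\frac m{39q}=\ln m-O(\ln\ln m).$$

Thus (7) holds whenever

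$$\Bigl(1-\frac\alpha{(K+1)^d}\Bigr)\Lambda>\alpha^2K\Bigl(1+\frac1q\Bigr). \tag{8}$$

For fixed $d$, take $\alpha=0.6(\ln m)^{d/(2d+1)}$ and $K=\lfloor(2\alpha)^{1/d}\rfloor$. The left-hand side of (8) exceeds $\Lambda/2$, whereas $\alpha^2K\le0.36\cdot1.2^{1/d}\ln m\le0.432\ln m$. Hence (8) holds for large $m$.

For arbitrary costs, take $K=1$ and choose $d$ with $2^d\ge\alpha q$. Then (8) holds for $\alpha^2<\Lambda(q-1)/(q+1)$, which allows $\alpha=\sqrt{\ln m}-o(1)$. ∎

## 4 Computing Approximate Equilibria

In this section, all input numbers are rational and encoded in binary.

### 4.1 Matroids and Single-Commodity Networks

In a *matroid game*, each $X_i$ is the set of bases of a player-specific matroid, given by an independence oracle. In a *single-commodity network game*, all players choose paths between the same two nodes of a directed graph.

**Theorem 11.** *In matroid games and single-commodity network games with nondecreasing costs, an $\alpha$-PNE can be computed in polynomial time for every $\alpha\ge1+\sqrt{H_m}$.*

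*Proof.* By Theorem 4, it suffices to minimize $\Psi$. Fix $M\in[n]$ and $k\in[m]$. For a profile $x$ with $M(x)\le M$ in which exactly $j\geq0$ resources have load $M$, let

$$\Psi_{M,k}(x)=\Phi(x)+\frac1\alpha\Bigl((M-1)H_m+H_k+\frac{j-k}k\Bigr).$$

We have $h(x)\le(M-1)H_m+H_j$ and $H_j\le H_k+(j-k)/k$. Hence $\Psi(x)\le\Psi_{M,k}(x)$, with equality for $(M,k)=(M(x),k(x))$. We can thus minimize each of these $nm$ functions and return the best solution found.

Give each resource $r$ the slots $s\in[M]$, with price $c_r(s)$ for $s<M$ and price $c_r(M)+1/(\alpha k)$ for $s=M$. These prices are nondecreasing in $s$. Up to an additive constant, $\Psi_{M,k}(x)$ is therefore the minimum price of assigning the users of each resource to distinct slots.

In a network, we replace each edge by its $M$ slots, each of unit capacity. We compute an integral minimum-cost flow of value $n$, if one exists, and decompose it into paths, discarding cycles.

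For matroids, consider the triples $(i,r,s)$ of a player, a resource and a slot. One matroid on these triples requires the resources of each player to be distinct and independent in her matroid. A second matroid allows each slot to be used at most once. We need a cheapest common independent set whose size is the sum of the players' ranks. This is a weighted matroid intersection problem, which is solvable in polynomial time (Schrijver 2003, Chapter 41). ∎

### 4.2 General Strategy Spaces

From now on, strategies are listed explicitly. We begin with a simple algorithm.

**Proposition 12.** *In games of fixed degree $d$, a $4n^d$-PNE can be computed in polynomial time.*

*Proof.* Replace each $c_r$ by the constant $c_r(1)$. Since $c_r(1)\le c_r(\ell)\le n^dc_r(1)$ for $\ell\in[n]$, it suffices to find a $4$-PNE of the new game. There, $C_i$ depends only on $x_i$. Start with every player at her minimum congestion cost $C_i^*$. While some player has a $4$-improving move, let her switch to a best response.

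Throughout, $C_i\le C_i^*+1$. Every move thus satisfies $C'+2\ge C+g>4(C'+g')$. Hence $g'<1/2$ and $\Delta'\le2g'$, so $\Phi+h$ decreases by at least $C+g-2(C'+g')>(C+g)/2$.

The values of $\Phi+h$ stay in an interval of length $n(1+H_m)$. As $g>0$ implies $g\ge1/m$, at most $2mn(1+H_m)$ moves have $g>0$. Every other move strictly lowers the congestion cost of the moving player, so at most $\sum_i|X_i|$ such moves occur in a row. ∎

To show that this factor is essentially optimal, we introduce an intermediate problem. A *guarded circuit* consists of the following.

- There are Boolean variables $z_0,\dots,z_T$, with $z_0$ fixed to $1$. Each $z_t$ with $t\ge1$ has two *predecessors* of smaller index, which may coincide. Its *target* is the NOR of their values.
- Some of $z_1,\dots,z_T$ are designated as *guards*.
- There is a list of forbidden *patterns*. Each prescribes values for at most four of $z_1,\dots,z_T$. It prescribes $1$ for at least one guard and $0$ for no guard.

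An assignment is *feasible* if it matches no pattern. In a feasible assignment, a variable is *blocked* if flipping it alone destroys feasibility. A feasible assignment is *stable* if each of $z_1,\dots,z_T$ equals its target or is blocked. The following lemma is proved in Appendix B.

**Lemma 13.** *Finding a stable assignment of a guarded circuit is PLS-hard.*

We now enforce the targets by congestion and the patterns by the adversary. This gives our second main result.

**Theorem 14.** *Fix $d\ge1$ and $\varepsilon\in(0,1)$. Given a game of degree $d$ and $\alpha\ge1+\sqrt{H_m}$, computing an $\alpha$-PNE is PLS-complete. This holds even if $\alpha\ge n^{d-\varepsilon}$ and every player has at most three strategies.*

*Proof.* Membership in PLS follows from Theorem 4. For hardness, consider a guarded circuit, an integer $K\ge2$ to be chosen below, and $\alpha=K^d/2$.

*Players.* There is a *group* of $K$ players for each variable, and there are $2K+2$ dummies. Thus $n\le(T+4)K$. Each strategy of a group player has a Boolean *value*. The players of group $0$ have a single strategy, of value $1$. A player of group $t\ge1$ has

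- one strategy of value $1$, which is *contradicted* by the value $1$ of either predecessor, and
- for each predecessor, one strategy of value $0$, which is *contradicted* by the value $0$ of that predecessor.

For any values of the predecessors, all strategies whose value differs from the target are contradicted, and some strategy with the target value is not.

*Resources for targets.* Let $Q=3n^{d+1}$ and $W_t=Q^{T-t}$. Each strategy of each player in group $t$ contains its own *handle*, a resource with cost $W_t\ell^d$. This handle also belongs to all strategies of players in the predecessor groups whose value contradicts that strategy.

There are at most $3n$ handles, each of load at most $2K+1$. A player of group $t$ pays at most $3n\cdot n^dW_t/Q=W_t$ for handles of later groups. Suppose that each of her predecessor groups is *unanimous*, that is, its players all have the same value. Then her congestion cost is at least $(K+1)^dW_t$ on a contradicted strategy and at most $2W_t$ on any other. The ratio exceeds $\alpha$.

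*Resources for patterns.* For each pattern on $s$ variables and each choice of one player from each of its $s$ groups, we add a resource of cost $0$. It belongs to those strategies of the chosen players that have the prescribed value, and it is used by $2K+2-s$ of the dummies. A final resource of cost $0$ is used by all $2K+2$ dummies.

The maximum load is always $2K+2$. Handles are never attacked, and a pattern resource is attacked exactly if all its chosen players use it. Congestion costs are bounded by $\bar C=mn^dQ^T$. We set $B=\alpha m\bar C+1$, which can afterwards be scaled to $1$. A player on an attacked resource then pays more than $\alpha\bar C$.

*Equilibria.* Let $x$ be an $\alpha$-PNE. If a pattern resource were attacked, one of its chosen players would belong to the group of a guard. Her strategies of value $0$ contain no pattern resources, so she would have an $\alpha$-improving move. Hence no pattern resource is attacked.

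We show by induction on $t$ that every group is unanimous. This is clear for $t=0$. For $t\ge1$, the values of the predecessor groups define a target. Suppose that the value of some player $i$ in group $t$ differs from it. Her strategy is then contradicted. Moving to an uncontradicted strategy is not $\alpha$-improving, so it must put her on an attacked pattern resource. The corresponding pattern prescribes the target value for $z_t$, and the other chosen players of this resource already have the prescribed values. If another player of group $t$ had the target value, the pattern resource in which she replaces $i$ would be attacked in $x$. Thus no player of the group has the target value, and the group is unanimous.

The values of the groups therefore form a feasible assignment. The preceding argument also shows that every variable that differs from its target is blocked. Hence the assignment is stable.

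Finally, choose a sufficiently large, polynomially bounded $K$ with $K^\varepsilon\ge2(T+4)^d$. Then $n^{d-\varepsilon}\le(T+4)^dK^{d-\varepsilon}\le\alpha$. Since $m=O(n^4)$, we also have $\alpha\ge1+\sqrt{H_m}$. All numbers have polynomial encoding length. ∎

### 4.3 Optimal Approximate Equilibria

For symmetric singleton games with linear costs, Harks et al. (2022) efficiently compute the smallest factor that a given instance admits. For general strategy spaces, Theorem 10 approximates this factor within $O((\log m)^{d/(2d+1)})$ without inspecting the instance. Unless $\mathrm{P}=\mathrm{NP}$, this order cannot be improved. The proof is in Appendix B.

**Theorem 15.** *For every fixed $d\ge1$, it is NP-hard to distinguish games of degree $d$ that have an exact PNE from those that have no $\frac13(\ln m)^{d/(2d+1)}$-PNE.*

## 5 Conclusion

We determined the order of the best approximation factor for multi-leader congestion games with an adversary and arbitrary strategy spaces. For linear costs, existence is guaranteed at $\Theta(\sqrt[3]{\log m})$, while computation remains PLS-complete up to $n^{1-\varepsilon}$.

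Several questions remain open. For linear costs, we only locate the leading constant between $0.6$ and $1$. Our non-existence examples contain one player whose strategies are not the bases of a matroid, so they do not rule out a constant factor for matroid games. It would also be interesting to know whether Theorem 14 extends to multi-commodity networks.

## References

Anshelevich, E.; Dasgupta, A.; Kleinberg, J.; Tardos, É.; Wexler, T.; and Roughgarden, T. 2008. The price of stability for network design with fair cost allocation. *SIAM J. Comput.*, 38(4).

Caragiannis, I.; and Fanelli, A. 2021. On approximate pure Nash equilibria in weighted congestion games with polynomial latencies. *J. Comput. Syst. Sci.*, 117.

Caragiannis, I.; Fanelli, A.; Gravin, N.; and Skopalik, A. 2011. Efficient computation of approximate pure Nash equilibria in congestion games. In *Proc. FOCS*.

Chen, H.-L.; and Roughgarden, T. 2009. Network design with weighted players. *Theory Comput. Syst.*, 45(2).

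Christodoulou, G.; Gairing, M.; Giannakopoulos, Y.; Poças, D.; and Waldmann, C. 2023. Existence and complexity of approximate equilibria in weighted congestion games. *Math. Oper. Res.*, 48(1).

Fabrikant, A.; Papadimitriou, C.; and Talwar, K. 2004. The complexity of pure Nash equilibria. In *Proc. STOC*.

Harks, T.; Henle, M.; Klimm, M.; Matuschke, J.; and Schedel, A. 2022. Multi-leader congestion games with an adversary. In *Proc. AAAI*; arXiv:2112.07435. Journal version: *J. Artif. Intell. Res.*, 83, 2025.

Harks, T.; Klimm, M.; and Matuschke, J. 2021. Pure Nash equilibria in resource graph games. *J. Artif. Intell. Res.*, 72.

Johnson, D. S.; Papadimitriou, C. H.; and Yannakakis, M. 1988. How easy is local search? *J. Comput. Syst. Sci.*, 37(1).

Krentel, M. W. 1989. Structure in locally optimal solutions. In *Proc. FOCS*.

Kulkarni, A. A.; and Shanbhag, U. V. 2015. An existence result for hierarchical Stackelberg v/s Stackelberg games. *IEEE Trans. Autom. Control*, 60(12).

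Rosenthal, R. W. 1973. A class of games possessing pure-strategy Nash equilibria. *Int. J. Game Theory*, 2.

Scheder, D.; and Tantow, J. 2025. PLS-complete problems with lexicographic cost functions: Max-$k$-SAT and Abelian permutation orbit minimization. arXiv:2510.15712.

Schrijver, A. 2003. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer.

Skopalik, A.; and Vöcking, B. 2008. Inapproximability of pure Nash equilibria. In *Proc. STOC*.

## A Omitted Proofs from Section 3

*Proof of Corollary 5.* The social cost is $\mathrm{SC}(x)=\sum_iC_i(x)+M(x)\ge1$. We have $\Phi\le\sum_iC_i\le(d+1)\Phi$ and $(M-1)H_m\le h\le MH_m$. Let $x$ minimize $\Psi$, and let $y$ be any profile. Since $H_m/\alpha\ge1$,

$$\mathrm{SC}(x)-1\le(d+1)\Psi(x)\le(d+1)\Psi(y)\le(d+1)\frac{H_m}\alpha\,\mathrm{SC}(y).$$

This proves the upper bound.

For the lower bound, let $t=\lfloor(m-1)/2\rfloor$. Player $i\in[t]$ chooses between her own home, which has cost $0$ and is used by one dummy, and her own shelter, which has cost $\ell/(\alpha(i+2))$. One further resource of cost $0$ is used by two dummies. If all players are at home, the social cost is $2$. If $i$ is the largest index of a player at home, she pays at least $1/(i+1)$ and has an $\alpha$-improving move. Thus all players use their shelters in every $\alpha$-PNE, at a social cost of at least $(H_{t+2}-3/2)/\alpha$. ∎

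*Proof of Lemma 9(b).* The two sides are internally disjoint paths from the traveler's source $o$ to her sink. Each consists, in this order, of the following edges: $q$ anchors of cost $0$, then $t$ homes of cost $0$, one *separator* of cost $\ell^d/q$, and the $S$ shelters. On each side, $K+1$ dummies travel from $o$ to the head of the last home, and one dummy travels from $o$ to the head of the last anchor.

Each side has $t$ residents. Resident $i$ has her own source and sink and four private edges of cost $0$. These lead from her source to the tails of home $i$ and shelter $\lceil i/K\rceil$, and from the heads of these two edges to her sink. She has exactly three paths: through her home, through her shelter, or along the side from her home to her shelter. We call the last path *long*. The traveler has two paths, and each dummy has one. The network is acyclic and has $2(q+5t+S+1)\le12t+2q+2$ edges.

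Consider a side on which $L$ residents use long paths, and let $\delta\in\{0,1\}$ indicate the traveler's presence. The last home has load at least $K+1+L+\delta$. The shelters, the separator and the private edges have load at most $K+L+\delta$. Hence only anchors and homes are ever attacked.

Suppose that $x$ is an $\alpha$-PNE. A resident on a long path pays at least $L^d/q$. Her shelter $s$ is used by at most the $K$ residents assigned to it, $L-1$ further residents, and the traveler. Its load is thus at most $K+L\le(K+1)L$. On the path through her shelter, she would pay at most $b_sL^d<L^d/(\alpha q)$. Hence no long paths are used in $x$.

The maximum load is now $K+3$, and it is attained exactly by the anchors and the occupied homes on the traveler's side. The residents of the other side are at home, where they pay $0$. On the traveler's side, suppose that $i$ is the largest index of a resident at home. She pays at least $1/(q+i)>\alpha b_{\lceil i/K\rceil}$, so moving to her shelter is $\alpha$-improving.

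Thus all residents on this side use their shelters, and the traveler pays at least $\Gamma$. On the other side, she would pay at most $1+1/q+\Gamma/(K+1)^d$. By (7), this move is $\alpha$-improving, a contradiction. ∎

## B Omitted Proofs from Section 4

*Proof of Lemma 13.* We reduce from the PLS-complete problem FLIP (Johnson, Papadimitriou, and Yannakakis 1988). Given a circuit $V:\{0,1\}^p\to\{0,\dots,2^J-1\}$, the task is to find $a$ with $V(\nu(a))\le V(a)$, where $\nu(a)$ is the first string of largest value among those at Hamming distance one from $a$.

A variable that occurs in no pattern equals its target in every stable assignment. Using such variables as auxiliary gates, we may let a target be any function of earlier variables that has a circuit of polynomial size.

For $j=J-1,\dots,0$, in this order, we introduce

1. a block $w_j$ of $J$ variables, whose target is the binary representation of $\theta_j=2^j+\sum_{l>j}2^lf_l$;
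2. a guard $f_j$, whose target is $1$ if and only if $w_j=\theta_j$;
3. a block $u_j$ of $p$ guards, each with target $f_j$.

Let $a=u_j$ for the smallest $j$ with $f_j=1$, and let $a=0^p$ if there is no such $j$. Fix a circuit of binary NOR gates that tests $V(y)\ge w$. After all the variables above, we introduce for every $j$

4. a block $y_j$ of $p$ variables with target $\nu(a)$;
5. a block $e_j$ with one variable per gate of the test circuit, whose target is the correct value of that gate on input $(y_j,w_j)$.

There are no other guards. For every $j$, we forbid the following patterns:

- $u_{j,i}=1$ and $y_{j,i}=0$, for each $i\in[p]$;
- $f_j=1$ together with an incorrect combination of input and output values of a gate in $(y_j,w_j,e_j)$;
- $f_j=1$ together with the value $0$ at the output gate of $e_j$.

These patterns have the required form. Consider a stable assignment, and note that a guard with value $1$ is never blocked.

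*Case $f_j=1$:* The target of $f_j$ is $1$, so $w_j=\theta_j$. Feasibility yields $V(y_j)\ge\theta_j$. If $y_{j,i}=0$, feasibility also yields $u_{j,i}=0$. If $y_{j,i}=1$, then $u_{j,i}$ is not blocked and equals its target $1$. Hence $u_j=y_j$.

*Case $f_j=0$:* The guards in $u_j$ have target $0$ and thus value $0$. Every pattern involving $w_j$, $y_j$ or $e_j$ then requires the value $1$ at a guard whose value is $0$. These variables are therefore not blocked and equal their targets.

Let $F=\sum_l2^lf_l$. If $F>0$, the smallest $j$ with $f_j=1$ has $\theta_j=F$, so the first case gives $V(a)\ge F$. This inequality is trivial for $F=0$.

Suppose that $V(\nu(a))>V(a)$. Then $F<2^J-1$, so there is a smallest $j$ with $f_j=0$. It satisfies $\theta_j=F+1\le V(\nu(a))$. By the second case, $w_j=\theta_j$, $y_j=\nu(a)$, and $e_j$ is a correct evaluation with output $1$. Thus $f_j$ has target $1$ and is not blocked, contradicting stability. Hence $a$ solves the FLIP instance. ∎

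*Proof of Theorem 15.* We reduce from 3SAT, where each clause has three distinct variables and each variable occurs with both signs. Take the network game from Theorem 10 with at most $m_0$ resources and $\alpha=0.6(\ln m_0)^{d/(2d+1)}$. Here, $m_0$ is the maximum of the number of clauses and a sufficiently large constant, so that $q\ge2\alpha$. List the strategies explicitly and delete the long paths.

For each variable, add a player who chooses its truth value. For each resident and each clause, add $q$ resources of cost $0$. Each of them is used by $K-1$ dummies and by those variable players whose literal in the clause is false. Each resident receives a new strategy that consists of all her clause resources. The maximum load is always $K+3$. A clause resource attains it exactly if the clause is violated and its resident uses her new strategy.

Suppose that the formula is satisfiable. Let the variable players choose a satisfying assignment, and let all residents use their new strategies. These players pay $0$, and the traveler has the same cost on both sides. This is an exact PNE.

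Now suppose that the formula is unsatisfiable. A resident on her new strategy uses $j\ge q$ attacked resources. There are $k_0\ge q$ other attacked resources, including the anchors. She pays $j/(k_0+j)\ge q/(2k_0)\ge\alpha/k_0$, whereas she would pay at most $1/(k_0+1)$ at home. Hence no new strategy is used in an $\alpha$-PNE. The clause resources are then not attacked, and the proof of Lemma 9(b) yields an $\alpha$-improving move. Thus there is no $\alpha$-PNE.

The game has $m\le m_0+qm_0^2\le m_0^3$ resources. Therefore $\alpha\ge0.6\,(\tfrac13\ln m)^{d/(2d+1)}\ge\frac13(\ln m)^{d/(2d+1)}$. ∎
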